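\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{sit}[thm]{}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}

\title[Hyperbolic $\C^*$-surfaces]{A short proof of the classification
of normal affine hyperbolic $\C^*$-surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it 2020 Mathematics Subject Classification}:
13A02, 14L30, 14R20.\\
\mbox{\hspace{11pt}}{\it Key words}: hyperbolic $\C^*$-action,
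normal graded ring, $\Q$-divisor}

\begin{document}

\begin{abstract}
Flenner and Zaidenberg classified the normal affine surfaces with a
hyperbolic $\C^*$-action by pairs of $\Q$-divisors $D_+,D_-$ on a
smooth affine curve. We give a short proof of their theorem. At each
point of the curve, $D_+$ and $-D_-$ are defined as the minimum and
the maximum of one finite set of rational numbers. The presentation of
the coordinate ring then just says that a function without poles on a
normal variety is regular.
\end{abstract}

\maketitle

{\footnotesize \tableofcontents}

\section*{Introduction}

The geometry of affine surfaces with a $\C^*$-action was studied in
\cite{OrWa, FiKa}, among other places. On the algebraic side, the
construction of Dolgachev, Pinkham and Demazure \cite{Do, Pi, De}
recovers a positively graded normal ring from a single $\Q$-divisor.
Flenner and Zaidenberg extended it to the {\it hyperbolic} actions,
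that is, the effective actions for which the coordinate ring has both
positive and negative weights. Their main result
\cite[4.2 and Theorem 4.3]{FlZa} says that {\em a normal affine
hyperbolic $\C^*$-surface is determined by a smooth affine curve $C$
and two $\Q$-divisors $D_\pm$ on it with $D_++D_-\le 0$, that all such
data occur, and that they are unique up to isomorphisms of $C$ and
substitutions $D_\pm\mapsto D_\pm\pm\div\varphi$.} Here we give a
simpler proof of this result, including its geometric formula for
$D_\pm$; see Theorem \ref{main} and Corollary \ref{classif}.

The proof in \cite{FlZa} first cuts the coordinate ring $A$ into its
halves $A_{\ge0}$ and $A_{\le0}$. These are shown to be finitely
generated, by Gordan's Lemma, and normal. Each half is then described
with the help of the structure of the fibers of a parabolic
$\C^*$-surface, quoted from \cite{FiKa}, and finally the two
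descriptions are compared. The theorem is also contained in the
theories of Timashev \cite{Ti} and of Altmann and Hausen \cite{AlHa},
which rest on Luna--Vust theory and on the variation of GIT quotients,
respectively. The most elementary earlier treatment known to us is
that of Langlois \cite[Lemma 1.6 and Theorem 2.5]{La}. It too begins by
showing that the subalgebras along rays of the weight cone are normal
and Noetherian. For each of them it passes to a Veronese subring
generated in one degree, identifies this subring by means of
fractional ideals, and returns by extracting roots, using the
normality of the model algebra.

We work instead with the surface $V=\Spec A$ itself. Let $u$ be a
rational function of weight $1$. To each component $F$, of
multiplicity $m_F$, of the fiber of $V\to C$ over a point $p$ we attach
the number $\ord_F(u)/m_F$. We let

\smallskip

\noindent $D_+(p)$ be the {\it smallest} of these numbers, and

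\smallskip

\noindent $-D_-(p)$ be the {\it largest} of them.

\smallskip

\noindent
The inequality $D_++D_-\le0$ now reads $\min\le\max$, and the
presentation of $A$ is the usual criterion for a function on $V$ to be
regular. This takes a few lines. It needs no information on the two
halves, no Veronese subring, no property of the model algebra, and
nothing about the fibers except that they are non-empty.

The ingredients are classical, and only their arrangement is claimed
here. For irreducible fibers, the regularity test for $fu^n$ is
Demazure's argument as given in \cite[Theorem 3.2]{FlZa}. Describing a
variety by its invariant valuations is the point of view of \cite{Ti}.
That $D_+(p)$ and $-D_-(p)$ are the numbers attached to the components
of the fiber is known as a {\it consequence} of the classification
\cite[Theorem 4.18]{FlZa}; see \cite{PeSu} for tori of any rank. The
simplification comes from taking the minimum and the maximum as the
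definition.

Section 1 fixes notation and recalls the textbook facts we use. In
section 2 we check that every pair $(D_+,D_-)$ gives a normal surface,
following \cite[2.7]{De} and \cite[\S2]{La}. The theorem is proved in
section 3; its uniqueness part is obtained as in \cite{FlZa}.

The proof of the theorem is valid without change over any Dedekind
domain; see Remark \ref{dedekind}.

\section{Generalities on graded rings and divisors}

\begin{nota}\label{notation}
For a graded domain $A=\bigoplus_{i\in\Z}A_i$ we write $A_+$, $A_-$,
$A_{\ge0}$ and $A_{\le0}$ for the sum of the $A_i$ with $i>0$, $i<0$,
$i\ge0$ and $i\le0$, respectively. We put $K:=\Frac A_0$ and denote by
$KA$ the localization of $A$ at $A_0\setminus\{0\}$.

We call $A$ {\it hyperbolic} if $A_+\ne0$, $A_-\neq0$ and the degrees
$i$ with $A_i\ne0$ generate $\Z$. The last condition means that the
$\C^*$-action is effective, which is the standing assumption in
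\cite[1.2]{FlZa}.
\end{nota}

The following lemma is standard (cf.\ \cite[Lemma 1.3]{FlZa}).

\begin{lem}\label{generic}
If $A$ is hyperbolic then $KA_1\ne0$, and $KA=K[u,u^{-1}]$ for every
non-zero $u\in KA_1$.
\end{lem}

\begin{proof}
If $x,y\in A$ are non-zero and homogeneous of degrees $n>0$ and $-m<0$,
then $x^my^n$ is a non-zero element of $A_0$. Hence all non-zero
homogeneous elements of $KA$ are units. Their degrees form a group,
which must be $\Z$. Division by $u^n$ shows that $KA_n=Ku^n$.
\end{proof}

\begin{sit}\label{curve}
Let $C=\Spec A_0$ be a smooth affine curve. For a $\Q$-divisor
$D=\sum_p D(p)[p]$ on $C$ we put
$$
L(D):=H^0(C,\cO_C(\lfloor D\rfloor))
=\{f\in K^\times\mid \div f+D\ge0\}\cup\{0\}\,.
$$
Since $A_0$ is a Dedekind domain, $L(D)$ is a non-zero finitely
generated $A_0$-module. If $D$ and $E$ are integral then
$L(D)L(E)=L(D+E)$, and for each $p\in C$ there is $f\in L(D)$ with
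$\ord_pf=-D(p)$; see \cite[\S11]{Ma}.
\end{sit}

\begin{sit}\label{fibers}
Let $B$ be a normal Noetherian domain. Each prime divisor $F$ of
$\Spec B$ defines a discrete valuation $\ord_F$ of $\Frac B$. For a
non-zero $x\in\Frac B$ only finitely many $\ord_Fx$ are non-zero, and
by \cite[Theorem 11.5]{Ma}
\begin{equation}\label{regular}
x\in B\quad\Longleftrightarrow\quad \ord_Fx\ge0\ \text{ for all }F\,.
\end{equation}

Suppose that $B$ is graded with $B_0=A_0$ as in \ref{curve}, and let
$\pi:\Spec B\to C$ be the projection. A prime divisor $F$ either
dominates $C$ or lies over a point $p\in C$. In the first case we call
it {\it horizontal}; its local ring then contains $KB$. In the second
case there is an integer $m_F\ge1$ with $\ord_Ff=m_F\ord_pf$ for all
$f\in K^\times$.

The fiber over $p$ is non-empty, because the maximal ideal
${\mathfrak m}$ of $p$ satisfies ${\mathfrak m}B\cap A_0={\mathfrak m}$.
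It is locally given by one equation, so its components are prime
divisors by Krull's principal ideal theorem. Thus
$\pi^*[p]=\sum_{F\subseteq\pi^{-1}(p)}m_FF$ is a finite non-empty sum.
In particular $\pi^*$ is injective on $\Q$-divisors.
\end{sit}

\section{The Dolgachev-Pinkham-Demazure construction}

\begin{sit}\label{DPD}
Let $D_+,D_-$ be $\Q$-divisors with $D_++D_-\le0$ on a smooth affine
curve $C=\Spec A_0$. As in \cite[4.2]{FlZa} we consider the graded
submodule
$$
A_0[D_+,D_-]:=\bigoplus_{n>0}L(nD_-)u^{-n}\ \oplus\ A_0\ \oplus\
\bigoplus_{n>0}L(nD_+)u^n
$$
of $K[u,u^{-1}]$, where $\deg u=1$.
\end{sit}

\begin{lem}\label{model}
For $A=A_0[D_+,D_-]$ the following hold.

{\em (a)} $A$ is a hyperbolic graded subring of $K[u,u^{-1}]$. The
rings $A$, $A_{\ge0}$ and $A_{\le0}$ are normal and finitely generated
over $A_0$, with field of fractions $K(u)$.

{\em (b)} For every $p\in C$,
$$
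D_\pm(p)=\max\left\{-\frac{\ord_pf}{n}\ \Big|\ n>0,\ f\in K^\times,\
fu^{\pm n}\in A\right\}.
$$
In particular, the subring $A$ of $K[u,u^{-1}]$ determines $D_+$ and
$D_-$.
\end{lem}

\begin{proof}
(a) For $p\in C$ and $r\in\Q$ the Gauss valuation $w_{p,r}$ of $K(u)$
is given on Laurent polynomials by
$$
w_{p,r}\Big(\sum_n f_nu^n\Big):=\min_n\,(\ord_pf_n+nr)\,.
$$
(It is additive on products: if $i$ and $j$ are the least indices
attaining the minimum for $\sum f_nu^n$ and $\sum g_nu^n$, then
$f_ig_j$ has smaller order at $p$ than every other term in the
coefficient of $u^{i+j}$ of the product.) Since $D_+(p)\le-D_-(p)$, the
minimum of $nD_+(p)$ and $-nD_-(p)$ is the former for $n\ge0$ and the
latter for $n\le0$. Hence $A$ is the intersection of $K[u,u^{-1}]$ with
the valuation rings of all $w_{p,D_+(p)}$ and $w_{p,-D_-(p)}$. So $A$
is a normal ring, as are $A_{\ge0}=A\cap K[u]$ and
$A_{\le0}=A\cap K[u^{-1}]$. As $A_{\pm1}\ne0$, the ring $A$ is
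hyperbolic and the three fields of fractions equal $K(u)$.

Choose $d>0$ such that $dD_+$ and $dD_-$ are integral. Then
$\lfloor(n+d)D_\pm\rfloor=\lfloor nD_\pm\rfloor+dD_\pm$, so
$A_{\pm(n+d)}=A_{\pm n}A_{\pm d}$ for $n\ge0$ by \ref{curve}. Thus each
of the three rings is generated by its components of degree between
$-d$ and $d$, and these are finite $A_0$-modules.

(b) By definition no element of the set exceeds $D_\pm(p)$. By
\ref{curve} this bound is attained for $n=d$.
\end{proof}

\section{The hyperbolic case}

We now prove that there are no other normal hyperbolic algebras. For a
graded domain $A$ with $C=\Spec A_0$ we let
$$
V:=\Spec A,\qquad V_+:=\Spec A_{\ge0},\qquad V_-:=\Spec A_{\le0}\,,
$$
with projections $\pi$, $\pi_+$, $\pi_-$ to $C$. The section
$\iota_\pm:C\hookrightarrow V_\pm$ is defined by the ideal $A_\pm$.
Parts (a) and (b) below together contain \cite[Theorem 4.3(a)]{FlZa},
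and part (c) is \cite[Theorem 4.3(b)]{FlZa}.

\begin{thm}\label{main}
Let $A$ be a normal, finitely generated, hyperbolic graded domain such
that $C=\Spec A_0$ is a smooth affine curve, and let $u\in KA_1$ be
non-zero.

{\em (a)} The formula
\begin{equation}\label{minmax}
D_\pm(p):=\min_{F\subseteq\pi^{-1}(p)}\frac{\ord_F(u^{\pm1})}{m_F}\,,
\end{equation}
where $F$ runs over the components of the fiber in $V$, defines
$\Q$-divisors on $C$ with $D_++D_-\le0$, and $A=A_0[D_+,D_-]$ inside
$K[u,u^{-1}]$.

{\em (b)} $V_\pm$ is a normal affine surface, and $D_\pm$ is the only
$\Q$-divisor on $C$ that satisfies on $V_\pm$ the equation
$$
\pi_\pm^*(D_\pm)=\div(u^{\pm1})-\iota_\pm(C)\,.
$$

{\em (c)} Any two pairs $(D_+,D_-)$ and $(D'_+,D'_-)$ as in \ref{DPD}
give isomorphic graded $A_0$-algebras if and only if
$D'_\pm=D_\pm\pm\div\varphi$ for some $\varphi\in K^\times$.
\end{thm}

\begin{proof}
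(a) By \ref{fibers} the minimum in (\ref{minmax}) is taken over a
finite non-empty set. It is zero unless the fiber contains one of the
finitely many components of $\div u$, so $D_\pm$ are $\Q$-divisors. We
have $D_+(p)\le-D_-(p)$, these being the minimum and the maximum of the
numbers $\ord_F(u)/m_F$.

By Lemma \ref{generic}, $A$ is a graded subring of $KA=K[u,u^{-1}]$.
Let $f\in K^\times$ and $n\ge0$. The element $fu^{\pm n}$ is a unit of
$KA$, so it has order zero along every horizontal divisor. Hence
(\ref{regular}) gives
\begin{align*}
fu^{\pm n}\in A
&\iff m_F\ord_pf+n\ord_F(u^{\pm1})\ge0
\quad\text{for all $p$ and all }F\subseteq\pi^{-1}(p)\\
&\iff \ord_pf+nD_\pm(p)\ge0\quad\text{for all }p\,.
\end{align*}
This says that $A=A_0[D_+,D_-]$.

\smallskip

(b) By symmetry it is enough to treat $V_+$, which is a normal affine
surface by (a) and Lemma \ref{model}(a). We must show that the divisor
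$Z:=\div u-\pi_+^*(D_+)$ on $V_+$ equals $\iota_+(C)$; uniqueness then
follows from the injectivity of $\pi_+^*$.

The horizontal prime divisors of $V_+$ correspond to the non-zero
primes of $KA_{\ge0}=K[u]$, and the prime $(u)$ contracts to $A_+$. So
the horizontal part of $Z$ is $\iota_+(C)$. Now let $F\subseteq V_+$ be
a prime divisor over a point $p$, with coefficient $Z(F)$ in $Z$. For
every non-zero $x=fu^n\in A$ with $n>0$ we have
$$
nZ(F)=\ord_Fx-m_F\big(\ord_pf+nD_+(p)\big)\,,
$$
where both $\ord_Fx$ and the bracket are non-negative. By Lemma
\ref{model}(b) the bracket vanishes for some $x$, whence $Z(F)\ge0$.
Since $F\neq\iota_+(C)$, the ideal of $F$ does not contain $A_+$. So
$\ord_Fx$ also vanishes for some $x$, whence $Z(F)\le0$. Thus
$Z=\iota_+(C)$.

\smallskip

(c) After localization, a graded $A_0$-isomorphism between two such
algebras becomes a graded $K$-automorphism of $K[u,u^{-1}]$. These
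automorphisms are the substitutions $u\mapsto\varphi u$ with
$\varphi\in K^\times$. As $fu^{\pm n}$ is sent to
$f\varphi^{\pm n}u^{\pm n}$, the preimage of $A_0[D_+,D_-]$ under this
substitution is $A_0[D_++\div\varphi,\,D_--\div\varphi]$. By Lemma
\ref{model}(b) it equals $A_0[D'_+,D'_-]$ exactly when
$D'_\pm=D_\pm\pm\div\varphi$.
\end{proof}

The classification of the surfaces follows.

\begin{cor}\label{classif}
Every triple $(C,D_+,D_-)$ as in \ref{DPD} defines a normal affine
hyperbolic $\C^*$-surface $\Spec A_0[D_+,D_-]$, and every such surface
arises in this way. Two triples $(C,D_+,D_-)$ and $(C',D'_+,D'_-)$ give
equivariantly isomorphic surfaces if and only if
$\gamma^*D'_\pm=D_\pm\pm\div\varphi$ for some isomorphism
$\gamma:C\to C'$ and some $\varphi\in K^\times$.
\end{cor}

\begin{proof}
The first assertion is Lemma \ref{model}(a). Conversely, let $A$ be the
coordinate ring of a normal affine hyperbolic $\C^*$-surface. The ring
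of invariants $A_0$ is finitely generated by Hilbert's finiteness
theorem \cite[Theorem 1.1]{MFK}. It is normal since $A_0=A\cap K$, and
has dimension $1$ since $\Frac A=K(u)$ by Lemma \ref{generic}. So
Theorem \ref{main}(a) applies. Finally, an equivariant isomorphism
preserves the gradings and so induces an isomorphism $\gamma$ of the
curves. Once these are identified via $\gamma$, the last assertion is
Theorem \ref{main}(c).
\end{proof}

\begin{exa}
Let $A=\C[x,y]$ with $\deg x=a$ and $\deg y=-b$, where $a,b>0$ are
coprime. Then $A_0=\C[t]$ with $t=x^by^a$, and we may take $u=x^ky^l$
with $ak-bl=1$. The divisor of $u$ is supported on the fiber $t=0$,
whose components $x=0$ and $y=0$ give the numbers $k/b>l/a$. So
(\ref{minmax}) yields $D_+=\frac la[0]$ and $D_-=-\frac kb[0]$, with
sum $-\frac1{ab}[0]$.
\end{exa}

\begin{rem}\label{dedekind}
The ground field plays no role in Lemma \ref{model} and Theorem
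\ref{main}. Their proofs apply verbatim if $A_0$ is any Dedekind domain
and $A$ is a normal Noetherian hyperbolic graded domain, the points of
$C$ being the non-zero primes of $A_0$. This is the generality
indicated in the introduction of \cite{FlZa} and treated in \cite{La}.
\end{rem}

\begin{thebibliography}{mmmm}

\bibitem[AlHa]{AlHa} K. Altmann, J. Hausen, {\em Polyhedral divisors
and algebraic torus actions}, Math. Ann. {\bf 334} (2006), 557--607.

\bibitem[De]{De} M. Demazure, {\em Anneaux gradu\'es normaux}, in:
Introduction \`a la th\'eorie des singularit\'es II, Travaux en Cours
{\bf 37}, Hermann, Paris, 1988, 35--68.

\bibitem[Do]{Do} I. V. Dolgachev, {\em Automorphic forms and
quasihomogeneous singularities}, Funct. Anal. Appl. {\bf 9} (1975),
149--151.

\bibitem[FiKa]{FiKa} K.-H. Fieseler, L. Kaup, {\em On the geometry of
affine algebraic $\C^*$-surfaces}, Sympos. Math. XXXII, Academic Press,
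London, 1991, 111--140.

\bibitem[FlZa]{FlZa} H. Flenner, M. Zaidenberg, {\em Normal affine
surfaces with $\C^*$-actions}, Osaka J. Math. {\bf 40} (2003),
981--1009. Numbering as in arXiv:math/0210153.

\bibitem[La]{La} K. Langlois, {\em Polyhedral divisors and torus
actions of complexity one over arbitrary fields}, J. Pure Appl. Algebra
{\bf 219} (2015), 2015--2045. Numbering as in arXiv:1207.0208.

\bibitem[Ma]{Ma} H. Matsumura, {\em Commutative ring theory}, Cambridge
University Press, Cambridge, 1986.

\bibitem[MFK]{MFK} D. Mumford, J. Fogarty, F. Kirwan, {\em Geometric
invariant theory}, 3rd ed., Springer-Verlag, Berlin, 1994.

\bibitem[OrWa]{OrWa} P. Orlik, P. Wagreich, {\em Algebraic surfaces
with $k^*$-action}, Acta Math. {\bf 138} (1977), 43--81.

\bibitem[PeS\"u]{PeSu} L. Petersen, H. S\"u\ss, {\em Torus invariant
divisors}, Israel J. Math. {\bf 182} (2011), 481--504.

\bibitem[Pi]{Pi} H. Pinkham, {\em Normal surface singularities with
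$\C^*$ action}, Math. Ann. {\bf 227} (1977), 183--193.

\bibitem[Ti]{Ti} D. A. Timashev, {\em Classification of $G$-varieties
of complexity $1$}, Izv. Math. {\bf 61} (1997), 363--397.

\end{thebibliography}
\end{document}
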